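\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{variant}{Variant}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frmm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}

\title{Uniform Bounds on Symbolic Powers by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

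\maketitle

\section*{Introduction}

This note gives a short and elementary proof of the theorem of Ein,
Lazarsfeld and Smith comparing symbolic and ordinary powers on a smooth
variety. The idea is to recast the theorem in a form that can be checked on
Taylor polynomials.

Let $X$ be a smooth complex variety, and $\frq \subseteq \OO_X$ the ideal
sheaf of a reduced subscheme $Z$. The symbolic power $\frq^{(k)}$ consists
of the functions having order at least $k$ at the generic point of every
component of $Z$. It contains $\frq^k$, and is often larger. Swanson
\cite{Swanson} found a linear comparison in the opposite direction, with a
constant depending on $Z$. The main result of \cite{ELS} is that the
codimension will serve as this constant.

\begin{theoremA}[Ein--Lazarsfeld--Smith]
Let $e \ge 1$ bound the codimensions of the components of $Z$. Then
$\frq^{(me)} \subseteq \frq^m$ for all $m \ge 1$. More generally,
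\[ \frq^{(m\ell)} \ \subseteq \ \big( \frq^{(\ell+1-e)} \big)^m
   \qquad \text{for all } \ell \ge e, \ m \ge 1. \]
\end{theoremA}

The original proof uses multiplier ideals, and so depends on resolution of
singularities and vanishing theorems. The simplest earlier proof known to us
is that of Hochster and Huneke \cite{HH}. In characteristic $p$ it takes one
paragraph, given Kunz's theorem \cite{Kunz} that the Frobenius map of a
regular ring is flat. To reach a complex variety, however, one must also
build a model of $X$ and $Z$ over a finitely generated $\ZZ$-algebra. One
then shows, by generic freeness and related results, that smoothness, the
hypotheses on $\frq$, and the failure of the inclusion all persist in a
general closed fibre. For arbitrary regular rings containing the rationals,
a form of Artin approximation is needed in addition. Later approaches use
ultraproducts \cite{Schoutens}, test ideals \cite{TY}, or perfectoid and big
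Cohen--Macaulay algebras \cite{MS}, \cite{Murayama}; the last two also treat
mixed characteristic.

Our argument needs neither a model of $X$ nor Kunz's theorem. Modulo a power
of the maximal ideal $\frmm$ of a point, every smooth variety looks like
affine space, and we work there. Symbolic powers do not survive this
truncation, since those of $\frq + \frmm^L$ are just its ordinary powers. So
we first replace Theorem A by a statement that mentions only generators.

\begin{theoremB}
Let $R$ be a regular ring containing a field, and let $\fra \subseteq R$ be
an ideal generated by $e \ge 1$ elements. Then
\[ \big( \fra^{m\ell} : s \big) \ \subseteq \
   \big( \fra^{\ell+1-e} : s \big)^m \]
for all $s \in R$, $\ell \ge e$ and $m \ge 1$.
\end{theoremB}

\noindent Theorem A follows on choosing $\fra \subseteq \frq$ to agree with
$\frq$ at the generic points of $Z$. The new point is that Theorem B does
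survive truncation: one may add $\frmm^L$ to $\fra^{\ell+1-e}$ and $\frmm^M$
to $\fra^{m\ell}$, where $M = 2nm^2L^2$ and $n$ is the dimension
(Proposition \ref{Truncated}). The result is an assertion about a
finite-dimensional algebra of polynomials. Over a finite field it is proved
by sorting monomials. Its failure over any field would amount to a solution
of finitely many equations with integer coefficients, so it holds over all
fields.

Apart from localization and Nakayama's lemma, the proof of Theorem A quotes
only the Artin--Rees lemma, Krull's intersection theorem, and the fact that
a field finitely generated as a ring is finite. With Cohen's structure
theorem in place of Taylor expansion, the same proof covers every regular
ring containing a field, without Artin approximation.

We stress that the use of Frobenius is due to Hochster and Huneke. The
pigeonhole estimate of Lemma \ref{Frobenius}(ii), and the device of raising
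$f$ first to a power near $q/m$ and then to the $m$th power, are taken from
\cite{HH}. For a ring already of characteristic $p$ their argument remains
the shorter one; the saving here is in characteristic zero, the setting of
\cite{ELS}. Expanding a polynomial over the subring of $q$th powers is
standard (see \cite{BMS}), and H\`a and Sivakumar \cite{HS} recently
combined it with specialization to prove the conjectures of Chudnovsky and
Demailly. Passing to $\frmm$-primary ideals by Krull's theorem is also
classical (compare \cite{LT}), and we reach finite fields as in the proof of
the Ax--Grothendieck theorem \cite{Serre}. What we have not found elsewhere
is the truncated inclusion, which lets these elementary tools do all the
work.

The truncated inclusion is established in \S 1, and Theorems A and B are
deduced in \S 2. In \S 3 we treat ideals that need not be radical, including
the unmixed ideals of \cite[\S 3]{ELS}. The results of that paper on
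multiplier ideals and on valuations are not considered here.

\section{Frobenius Powers and Truncated Ideals}

Throughout this section $K$ is a field, $P = K[x_1, \dots, x_n]$ with
$n \ge 1$, and $\frmm = (x_1, \dots, x_n)$. As usual
$(\frc : s) = \{ u \mid su \in \frc \}$. When $K$ is finite and $q$ is a
power of $|K|$, we write $\frc^{[q]}$ for the ideal generated by the $q$th
powers of the elements of an ideal $\frc$.

\begin{lemma} \label{Frobenius}
Let $K$ be finite, and let $q$ be a power of $|K|$.
\begin{itemize}
\item[(i).] If $v^q u \in \frc^{[q]}$, then $u \in (\frc : v)^{[q]}$.
\item[(ii).] If $\fra = (g_1, \dots, g_e)$ and $\ell \ge e \ge 1$, then
$\fra^{\ell q} \subseteq (\fra^{\ell+1-e})^{[q]}$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $u \in P$ satisfies $u^q = u(x_1^q, \dots, x_n^q)$. Sorting monomials
by their exponents modulo $q$ therefore gives a unique expression
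\[ u \ = \sum_{0 \le \alpha_1, \dots, \alpha_n < q} x^\alpha \, u_\alpha^q,
   \qquad u_\alpha \in P. \]
Each map $u \mapsto u_\alpha$ is additive and satisfies
$(v^q u)_\alpha = v u_\alpha$, so it carries $\frc^{[q]}$ into $\frc$. Thus
if $v^q u \in \frc^{[q]}$ then $v u_\alpha \in \frc$ for all $\alpha$, which
gives (i). For (ii), consider a generator
$g_1^{\beta_1} \cdots g_e^{\beta_e}$ with $\sum \beta_i = \ell q$. It is a
multiple of the $q$th power of $\prod g_i^{\lfloor \beta_i / q \rfloor}$,
and $\sum \lfloor \beta_i / q \rfloor > \ell - e$.
\end{proof}

Now we come to the main step, in which $K$ is arbitrary.

\begin{proposition} \label{Truncated}
Fix integers $m \ge 2$, $\ell \ge e \ge 1$ and $L \ge 1$, and put $N = mL$
and $M = 2nN^2$. Given $\fra = (g_1, \dots, g_e) \subseteq P$ and $s \in P$,
set
\[ \frd = \fra^{m\ell} + \frmm^M, \qquad
   \frc = \fra^{\ell+1-e} + \frmm^L, \qquad
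   \frb = (\frc : s). \]
If $f \in P$ and $sf \in \frd$, then $f \in \frb^m$.
\end{proposition}

\begin{proof}
Suppose that $sf \in \frd$ but $f \notin \frb^m$. Note that
$\frb^m \supseteq \frmm^N$.

\smallskip
\emph{Step 1: $K$ is finite.} Choose a power $q \ge 4mN$ of $|K|$, and put
\[ i = \Big\lceil \frac{q}{m} \Big\rceil, \qquad
   j = \Big\lceil \frac{q}{2mN} \Big\rceil, \qquad t = i + j. \]
Then $mt = q + r$, where
\begin{equation} \label{remainder}
 0 \ < \ r \ \le \ \frac{q}{2N} + 2m \ \le \ \frac{q}{N}.
\end{equation}
In particular $t \le 2q/m \le q$. Lemma \ref{Frobenius}(ii), applied to
$\fra$ and to $\frmm$, gives
\begin{equation} \label{pigeonhole}
 \frd^{\,i+j} \ \subseteq \ \fra^{m \ell i} + \frmm^{Mj}
 \ \subseteq \ \fra^{\ell q} + \frmm^{nLq} \ \subseteq \ \frc^{[q]},
\end{equation}
because $nL + 1 - n \ge L$. Hence
$s^q f^t = s^{q-t} (sf)^t \in \frc^{[q]}$, and so $f^t \in \frb^{[q]}$ by
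Lemma \ref{Frobenius}(i). Taking $m$th powers yields
$f^q f^r \in (\frb^m)^{[q]}$, and a second use of Lemma \ref{Frobenius}(i)
shows that
\[ f^r \ \in \ (\frb^m : f)^{[q]}. \]
The ideal $(\frb^m : f)$ is proper and contains $\frmm^N$, so it lies in
$\frmm$. Therefore $f^r \in \frmm^q$. But $f \notin \frmm^N$, so the order
of $f^r$ at the origin is less than $rN \le q$. This is a contradiction.

\smallskip
\emph{Step 2: $K$ is arbitrary.} The ideals $\frd$, $\frc$, $\frb$ and
$\frb^m$ all contain $\frmm^M$, so we may view them in the
finite-dimensional algebra $T = P/\frmm^M$. Multiplication by $s$ embeds
$T/\frb$ in $T/\frc$. Lifting a linear left inverse of this embedding, we
get a $K$-linear map $\theta : T \to T$ such that $\theta(\frc) = 0$ and
$u - \theta(su) \in \frb$ for all $u \in T$. Choose also a linear form
$\lambda : T \to K$ that vanishes on $\frb^m$ and takes the value $1$ on
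$f$. Then
\begin{equation} \label{system}
\begin{gathered}
 sf \in \frd, \qquad \theta(\frc) = 0, \qquad \lambda(f) = 1, \\
 \lambda \Big( \prod_{k=1}^m \big( u_k - \theta(s u_k) \big) \Big) = 0
 \quad \text{for all } u_1, \dots, u_m \in T.
\end{gathered}
\end{equation}
Conversely, data $g_1, \dots, g_e, s, f, \theta, \lambda$ satisfying
\eqref{system} over any field give a counterexample to the Proposition.
Indeed, for $u_k \in (\frc : s)$ the last condition reads
$\lambda(u_1 \cdots u_m) = 0$, so $\lambda$ kills $(\frc : s)^m$ but not
$f$.

Written in the monomial basis of $T$, \eqref{system} is a finite system of
polynomial equations with integer coefficients. The unknowns are the entries
of $\theta$ and $\lambda$, the coefficients of $g_1, \dots, g_e, s, f$, and
the coefficients of multipliers $h_\beta$ in an identity
$sf = \sum_{|\beta| = m\ell} h_\beta g^\beta$ in $T$. The condition
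$\theta(\frc) = 0$ is imposed on the products $x^\alpha g^\beta$ with
$|\beta| = \ell+1-e$ and on the monomials of degree at least $L$. The last
condition is multilinear, so it need only be imposed on monomials $u_k$.

The coordinates of our solution generate a finitely generated subring of
$K$. Its quotient by any maximal ideal is a finite field (see
\cite[Theorem 4.19]{Eisenbud}), and the image of the solution is again a
solution. This contradicts Step 1.
\end{proof}

\begin{remark}
The exponent $i$ in Step 1 is, up to rounding, the one used in \cite{HH}.
The extra $j$ factors absorb the truncation error $\frmm^M$, and $M$ is
chosen so large that the leftover power $f^r$ still has order less than $q$.
In Step 2 any maximal ideal will do, since only equations have to be
preserved.
\end{remark}

\section{Applications}

We first let $L$ tend to infinity, which gives Theorem B.

\begin{theorem} \label{Colon}
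Let $R$ be a regular ring containing a field, let
$\fra = (g_1, \dots, g_e) \subseteq R$, and fix $\ell \ge e \ge 1$ and
$m \ge 1$. If $s, f \in R$ satisfy $sf \in \fra^{m\ell}$, then
$f \in (\fra^{\ell+1-e} : s)^m$.
\end{theorem}

\begin{proof}
Write $\fra' = \fra^{\ell+1-e}$. The assertion can be checked at each
maximal ideal, so let $(R, \frn)$ be local, of dimension $n$ and with
residue field $K$. The cases $m = 1$ and $n = 0$ are trivial, and we exclude
them. In the notation of \S 1,
\[ R/\frn^M \ \cong \ P/\frmm^M \qquad \text{for every } M. \]
At a point of a smooth complex variety this is Taylor expansion in local
coordinates. In general it holds because
$\widehat R \cong K[[x_1, \dots, x_n]]$, by Cohen's structure theorem
\cite[Theorem 7.7]{Eisenbud}.

Given $L \ge 1$, take $M = 2nm^2L^2$ and represent $g_1, \dots, g_e, s, f$
by polynomials modulo $\frmm^M$. Proposition \ref{Truncated} shows that
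\[ f \ \in \ \big( (\fra' + \frn^L) : s \big)^m; \]
nothing is lost in the truncation, as the ideal on the right contains
$\frn^M$. Put $\bar R = R/\fra'$. The Artin--Rees lemma
\cite[Lemma 5.1]{Eisenbud} provides an integer $c$ such that
$\frn^L \bar R \cap s \bar R \subseteq s\, \frn^{L-c} \bar R$ for all
$L \ge c$. In other words,
\[ \big( (\fra' + \frn^L) : s \big) \ \subseteq \
   (\fra' : s) + \frn^{L-c}. \]
Consequently $f \in (\fra' : s)^m + \frn^{L-c}$ for all $L > c$. By Krull's
intersection theorem \cite[Corollary 5.4]{Eisenbud}, every ideal of $R$ is
closed in the $\frn$-adic topology. Hence $f \in (\fra' : s)^m$.
\end{proof}

We turn to symbolic powers. For a proper ideal $\frq$ of a Noetherian ring
$R$, let $W$ be the complement of the union of the associated primes of
$\frq$. Then
\[ \frq^{(k)} \ = \ \{ f \in R \mid sf \in \frq^k
   \text{ for some } s \in W \}. \]
When $\frq$ is radical this says that $f \in \frp^k R_\frp$ for each minimal
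prime $\frp$ of $\frq$, as in the Introduction. Theorem A is thus the
following statement, applied to the affine open subsets of $X$.

\begin{theorem} \label{Symbolic}
Let $R$ be a regular ring containing a field, and let $\frq$ be a radical
ideal whose minimal primes have height at most $e$, where $e \ge 1$. Then
\[ \frq^{(m\ell)} \ \subseteq \ \big( \frq^{(\ell+1-e)} \big)^m
   \qquad \text{for all } \ell \ge e, \ m \ge 1. \]
In particular $\frq^{(me)} \subseteq \frq^m$.
\end{theorem}

\begin{proof}
The ring $R_W$ is semilocal with Jacobson radical $\frq R_W$, and
$R_W / \frq R_W$ is the product of the residue fields at the minimal primes
$\frp$ of $\frq$. Accordingly $\frq R_W / \frq^2 R_W$ is the product of the
vector spaces $\frp R_\frp / \frp^2 R_\frp$. Each has dimension at most $e$,
so the product is generated by $e$ elements. By Nakayama's lemma, there is
an ideal $\fra = (g_1, \dots, g_e) \subseteq \frq$ with
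$\fra R_W = \frq R_W$.

If now $f \in \frq^{(m\ell)}$, then $sf \in \fra^{m\ell}$ for some
$s \in W$, and Theorem \ref{Colon} gives
\[ f \ \in \ \big( \fra^{\ell+1-e} : s \big)^m \ \subseteq \
   \big( \frq^{(\ell+1-e)} \big)^m. \qedhere \]
\end{proof}

\begin{example}
Let $I \subseteq \CC[x_1,x_2,x_3]$ be the ideal of a finite set
$\Gamma \subseteq \PP^2$, and let $f$ be a form of multiplicity at least
$2m$ at each point of $\Gamma$, with $m \ge 2$. This is the case singled out
in \cite[Example 2.3]{ELS}, and Proposition \ref{Truncated} settles it
directly. Choose forms $g_1, g_2 \in I$ whose curves cross transversally at
every point of $\Gamma$, and a form $s$, vanishing nowhere on $\Gamma$, with
$sf \in (g_1,g_2)^{2m}$. Take $\ell = e = 2$ and $L = \deg s + \deg f + 1$.
Every form in $\frb$ of degree at most $\deg f$ then lies in $(I : s) = I$.
Since $f \in \frb^m$, it follows that $f \in I^m$.
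\end{example}

\section{Generalizations}

If $\frq$ is not radical, then $\frq R_W$ may require more than $e$
generators, but it is still integral over an ideal with $e$ generators. As
in \cite{HH}, this is enough. Recall that $w$ is \emph{integral} over an
ideal $\frd$ if for some $d \ge 1$
\begin{equation} \label{integral}
 w^d \ \in \ \frd\, w^{d-1} + \frd^2 w^{d-2} + \dots + \frd^d.
\end{equation}

\begin{lemma} \label{Integral}
For $m \ge 2$, the conclusion of Theorem \ref{Colon} holds whenever $sf$ is
integral over $\fra^{m\ell}$.
\end{lemma}

\begin{proof}
We claim first that in Proposition \ref{Truncated} it suffices for $w = sf$
to satisfy \eqref{integral}. That relation gives
$(\frd, w)^d = \frd\, (\frd, w)^{d-1}$, and hence $w^{k+d} \in \frd^k$ for
all $k \ge 0$. In Step 1, take $q \ge 2(d+2)mN$ and $t = i + j + d$. Then
$w^t \in \frc^{[q]}$ by \eqref{pigeonhole}, while \eqref{remainder} becomes
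\[ 0 \ < \ r \ \le \ \frac{q}{2N} + (d+2)m \ \le \ \frac{q}{N}. \]
The rest of Step 1 is unchanged. In Step 2, replace the condition
$sf \in \frd$ by an identity in $P$ expressing \eqref{integral}, with the
degrees of all polynomials bounded by those in the supposed counterexample.
This is again a finite set of equations over $\ZZ$, and the claim follows.

Now let $sf \in R$ satisfy an equation of integral dependence of degree $d$
over $\fra^{m\ell}$. Follow the proof of Theorem \ref{Colon}, but choose the
polynomial representatives modulo $\frmm^{dM}$. The equation then holds in
$P$ up to an error in $\frmm^{dM} \subseteq \frd^d$. Thus \eqref{integral}
is satisfied, and the proof concludes as before.
\end{proof}

The next statement contains the Variant of \cite[\S 3]{ELS}, where $R$ is
the coordinate ring of a smooth affine complex variety, $\frq$ is unmixed,
and $\ell = e$. In the present generality it is due to Hochster and Huneke
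\cite[Theorem 1.1(a)]{HH}.

\begin{variant}
Let $R$ be a regular ring containing an infinite field, and let $\frq$ be an
ideal whose associated primes have height at most $e$, where $e \ge 1$. Then
$\frq^{(m\ell)} \subseteq (\frq^{(\ell+1-e)})^m$ for all $\ell \ge e$ and
$m \ge 1$.
\end{variant}

\begin{proof}
We may assume that $m \ge 2$. Recall that $J \subseteq I$ is a
\emph{reduction} of $I$ if $I^{c+1} = J I^c$ for some $c$. In a Noetherian
ring, every element of $I^k$ is then integral over $J^k$. By a theorem of
Northcott and Rees, in a Noetherian local ring of dimension at most $e$ with
infinite residue field, every proper ideal has a reduction generated by $e$
elements. (For both facts see \cite[Chapters 1 and 8]{SH}.)

Choose such a reduction of $\frq R_\frp$ for each of the finitely many
primes $\frp$ that become maximal in $R_W$. By the Chinese remainder
theorem, $\frq R_W$ maps onto
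$\prod_\frp \frq R_\frp / \frp \frq R_\frp$. So there is an ideal
$\fra = (g_1, \dots, g_e) \subseteq \frq$ such that each $\fra R_\frp$
agrees with the chosen reduction modulo $\frp \frq R_\frp$. For large $c$ we
then have
\[ \frq^{c+1} R_\frp \ = \ \fra \frq^c R_\frp + \frp \frq^{c+1} R_\frp \]
for every such $\frp$. By Nakayama's lemma, $\fra R_W$ is a reduction of
$\frq R_W$.

Any $f \in \frq^{(m\ell)}$ is therefore integral over $\fra^{m\ell} R_W$.
Clearing denominators, we find $s \in W$ such that $sf$ is integral over
$\fra^{m\ell}$. Lemma \ref{Integral} now gives
$f \in (\fra^{\ell+1-e} : s)^m \subseteq (\frq^{(\ell+1-e)})^m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} M. Blickle, M. Musta\c{t}\u{a} and K. E. Smith,
\emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J.
\textbf{57} (2008), 43--61.

\bibitem{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform bounds
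and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001),
241--252.

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Graduate Texts in Math. \textbf{150}, Springer, 1995.

\bibitem{HS} T. H. H\`a and A. Sivakumar, \emph{Polynomial interpolation and
the Waldschmidt constant of points in projective space}, arXiv:2608.16040.

\bibitem{HH} M. Hochster and C. Huneke, \emph{Comparison of symbolic and
ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem{Kunz} E. Kunz, \emph{Characterizations of regular local rings of
characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings
and a theorem of Brian\c{c}on--Skoda about integral closures of ideals},
Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem{MS} L. Ma and K. Schwede, \emph{Perfectoid multiplier/test ideals
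in regular rings and bounds on symbolic powers}, Invent. Math. \textbf{214}
(2018), 913--955.

\bibitem{Murayama} T. Murayama, \emph{Closure-theoretic proofs of uniform
bounds on symbolic powers in regular rings}, arXiv:2205.01153.

\bibitem{Schoutens} H. Schoutens, \emph{Non-standard tight closure for
affine $\CC$-algebras}, Manuscripta Math. \textbf{111} (2003), 379--412.

\bibitem{Serre} J.-P. Serre, \emph{How to use finite fields for problems
concerning infinite fields}, Contemp. Math. \textbf{487} (2009), 183--193.

\bibitem{Swanson} I. Swanson, \emph{Linear equivalence of ideal topologies},
Math. Z. \textbf{234} (2000), 755--775.

\bibitem{SH} I. Swanson and C. Huneke, \emph{Integral Closure of Ideals,
Rings, and Modules}, London Math. Soc. Lecture Note Ser. \textbf{336},
Cambridge Univ. Press, 2006.

\bibitem{TY} S. Takagi and K. Yoshida, \emph{Generalized test ideals and
symbolic powers}, Michigan Math. J. \textbf{57} (2008), 711--724.

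\end{thebibliography}

\end{document}
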